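\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathbf B}
\newcommand{\pia}{\pi_1^{alg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Spec}{Spec}

\title{On Seshadri constants in towers of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an ample line bundle on a projective variety $X$, possibly singular and in any characteristic. With no assumption on the fundamental group, we compute the supremum of the Seshadri constants of $L$ over all finite \'etale covers: it is the Seshadri constant defined by the complete curves in the algebraic universal cover. It is attained whenever it is finite, and below any given bound one cover attains it at all points. Ramification along a fixed boundary is also allowed. We then settle the two remaining parts of a problem of J.-M. Hwang. The Seshadri constants along the diagonal are unbounded if and only if the cotangent bundle is nef and pointed maps from curves are determined by their action on fundamental groups. A large fundamental group does not suffice. Finally, we prove an effective form of the formula for compact K\"ahler manifolds, with a sharp exponent.
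\end{abstract}

\tableofcontents

\section{Introduction}

Fix a projective variety $X$ of dimension $n\geq1$ over an algebraically closed field $k$, and a nef line bundle $L$ on $X$. Varieties and curves are integral, and points are closed unless otherwise stated. The positivity of $L$ near a point $x$ is measured by Demailly's Seshadri constant \cite{Dem90}
\[
\epsilon(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_x C},
\]
where $C$ runs over the curves through $x$. This number can only increase on a finite \'etale cover, and we want to know how far. Following Koll\'ar \cite{Kol}, one calls $\pia(X)$ \emph{large} if $\pia(\bar Z)\to\pia(X)$ has infinite image for the normalization $\bar Z$ of every positive dimensional subvariety $Z$. It is enough to test this on curves. In this case G.~Di Cerbo and L.~F.~Di Cerbo proved the following.

\begin{thm}[Di Cerbo--Di Cerbo, Theorem 1.3 in \cite{DD}]\label{old}
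Suppose that $k=\C$, that $X$ is smooth, that $L$ is ample and that $\pia(X)$ is large. Then for every $N>0$ some finite \'etale cover $p:X'\to X$ satisfies $\epsilon(p^*L;x')\geq N$ for all $x'\in X'$.
\end{thm}

We replace this statement by an exact formula which needs none of these hypotheses on $k$ and $X$.

\begin{defn}\label{tower}
Let $U\subseteq X$ be open and dense. A \emph{Galois tower, \'etale over $U$}, is an inverse system of finite morphisms $p_i:X_i\to X$ indexed by a directed set, together with an inverse system of finite groups $G_i$ with surjective transition maps. We ask that $G_i$ act on $X_i$ over $X$, compatibly with the transition maps, and that $p_i^{-1}(U)\to U$ be a $G_i$-torsor.

A \emph{complete curve} in the tower is a family $\hat C=(C_i)_{i\geq j}$ of closed curves $C_i\subseteq X_i$ which the transition maps send isomorphically onto one another. Given $x\in U$, choose compatible points $\hat x=(x_i)$ over $x$. We write $\hat x\in\hat C$ if $x_i\in C_i$ for all $i\geq j$, and we put
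\[
\hat\epsilon(L;x)=\inf_{\hat C\ni\hat x}\frac{p_j^*L\cdot C_j}{\mult_{x_j}C_j},\qquad \inf\emptyset=\infty .
\]
This does not depend on $\hat x$, since $\varprojlim G_i$ permutes the choices transitively.
\end{defn}

The main example is the \emph{universal tower} of all pointed connected Galois \'etale covers of $U=X$. Its complete curves are the projective curves in the algebraic universal cover $\varprojlim X_i$. If $X$ is normal, every $U$ has a universal tower, obtained by normalizing $X$ in the Galois \'etale covers of $U$. Our main result reads as follows, where $\B_+(L)$ is the augmented base locus.

\begin{thm}\label{main}
Let $L$ be a big and nef line bundle on a projective variety $X$, and let $(X_i)$ be a Galois tower, \'etale over $U$. For every $N>0$ there is an index $j$ such that
\[
\min\{\epsilon(p_i^*L;x_i),\,N\}=\min\{\hat\epsilon(L;x),\,N\}
\]
for all $i\geq j$, all $x\in U\setminus\B_+(L)$ and all $x_i\in p_i^{-1}(x)$.
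\end{thm}

Nothing is lost by removing $\B_+(L)$. It is empty if $L$ is ample. In general it is covered by subvarieties of degree zero \cite{Bir}, so the Seshadri constants over $U\cap\B_+(L)$ vanish throughout the tower.

\begin{cor}\label{large}
Let $L$ be ample, and assume that $U=X$ or that $X$ is normal. Let $\Sigma$ be the union of the closed curves $C\subseteq U$ for which $\pia(\bar C)\to\pia(U)$ has finite image. Consider all finite surjective morphisms $p:X'\to X$ which are \'etale over $U$.
\begin{itemize}
\item[(i)] For every $N>0$, one of them satisfies $\epsilon(p^*L;x')\geq N$ at all points $x'$ over $U\setminus\Sigma$.
\item[(ii)] If $x\in\Sigma$, the numbers $\epsilon(p^*L;x')$ with $p(x')=x$ have a finite maximum.
\end{itemize}
In particular, for any projective variety in any characteristic, the conclusion of Theorem \ref{old} holds if and only if $\pia(X)$ is large.
\end{cor}

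Theorem \ref{old} answers the first of three questions of Hwang \cite[Problem 2.6.2]{Pro}. To state the other two, let $X$ be smooth and $L$ ample, let $\mu$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $E$, and set
\[
\epsilon_\Delta(L)=\sup\{s\geq0 \mid \mu^*(L\boxtimes L)-sE\text{ is nef}\}.
\]
The second question is whether $\epsilon_\Delta(p^*L)$ is unbounded when $\pia(X)$ is large. The third asks, if it is not, which condition on the fundamental group makes it so. Here is the answer.

\begin{thm}\label{diag}
Let $L$ be an ample line bundle on a smooth projective variety $X$. The numbers $\epsilon_\Delta(p^*L)$, where $p$ runs over the connected finite \'etale covers of $X$, are unbounded if and only if both of the following hold.
\begin{itemize}
\item[(a)] The cotangent bundle $\Omega_X$ is nef.
\item[(b)] Two morphisms $f,g:(C,c)\to(X,x)$ from a pointed smooth projective curve are equal as soon as they induce the same homomorphism $\pia(C,c)\to\pia(X,x)$.
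\end{itemize}
If these numbers are bounded, their supremum is attained.
\end{thm}

Neither condition implies the other, even when $\pia(X)$ is large; see Examples \ref{exA} and \ref{exB}. The first part of the next corollary answers the second question in the negative. It also shows that in dimension at least two no condition on the group alone can repair it.

\begin{cor}\label{diagcor}
Let $X$ be a smooth complex projective variety.
\begin{itemize}
\item[(i)] If $n\geq2$ and $\pia(X)$ is large, there is a smooth double cover $Y\to X$, inducing an isomorphism of fundamental groups, such that $\pia(Y)$ is large but $\epsilon_\Delta$ is bounded on the \'etale covers of $Y$, for each polarization.
\item[(ii)] If $X$ has a K\"ahler metric of non-positive sectional curvature and $\pi_1(X)$ is residually finite, then $\epsilon_\Delta$ is unbounded on the \'etale covers of $X$, and on those of every smooth subvariety of $X$.
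\end{itemize}
\end{cor}

Our proof of Theorem \ref{main} does not say how far up the tower one must go. For manifolds over $\C$ we can say this, and projectivity is not needed. Let $(X,\omega)$ be a compact K\"ahler manifold, and give every covering the induced metric, again denoted by $\omega$. For a point $y$ of a covering $Y$, finite or not, put
\[
\hat\epsilon(\omega;y)=\inf_{V\ni y}\left(\frac{\int_V\omega^{\dim V}}{\mult_yV}\right)^{1/\dim V},
\]
where $V$ runs over the compact irreducible analytic subsets of $Y$ of positive dimension. When $Y$ is compact, this is the usual Seshadri constant $\epsilon(\omega;y)$ of the K\"ahler class.

\begin{thm}\label{kahler}
For every compact K\"ahler manifold $(X,\omega)$ of dimension $n$ there is a constant $c>0$ with the following property. Let $q:Y\to X'$ and $p:X'\to X$ be connected unramified coverings, with $p$ finite. If $q$ is injective on the open ball of radius $r$ about $y\in Y$, then
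\[
\min\{\hat\epsilon(\omega;y),\,c\,r^{1/n}\}\ \leq\ \epsilon(p^*\omega;q(y))\ \leq\ \hat\epsilon(\omega;y).
\]
For every $n$, this becomes false if $1/n$ is replaced by a larger exponent.
\end{thm}

If $Y$ corresponds to the intersection of the finite index subgroups of $\pi_1(X)$, then $r$ can be made arbitrarily large, uniformly in $y$; see \cite[Lemma 3.4]{DD}. Hence Theorem \ref{old} holds for all K\"ahler classes on compact K\"ahler manifolds.

\section{Motivations and earlier work}

Theorem \ref{old} was preceded by a result of Yeung \cite{Yeu}, who reached the same conclusion under the hypotheses of Corollary \ref{diagcor}(ii). The proof in \cite{DD} first finds a cover on which all subvarieties have large degree, and then applies a jet separation theorem of Ein, Lazarsfeld and Nakamaye. That paper also treats big and nef bundles. For open varieties with large fundamental group in characteristic zero, the statement on degrees is due to Brunebarbe and Maculan \cite[Theorem B]{BM}.

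The closest later work is by L.~F.~Di Cerbo and Lombardi \cite{DL}. They extend Theorem \ref{old} to moving Seshadri constants of big bundles, and to abelian covers of varieties of maximal Albanese dimension, away from the exceptional locus of the Albanese map. They ask whether the latter result holds in positive characteristic. It does; see Remark \ref{albanese}. The results of \cite{Yeu,DD,DL} concern smooth complex projective varieties, and points at which $\hat\epsilon=\infty$. In the setting of Theorem \ref{old}, a lower bound of order $r^{1/n}$ can be read off from the proof in \cite{DD}. What Theorem \ref{kahler} adds is the K\"ahler case, the exact value in the presence of compact subvarieties, and the sharpness.

The interest of $\epsilon_\Delta$ is that it controls projective normality and syzygies of adjoint bundles. Hwang and To obtained such applications for abelian varieties \cite{HT1} and compact ball quotients \cite{HT2}, by estimating volumes of curves near the diagonal.

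Our algebraic argument uses no vanishing theorem of Kodaira type. We attach to each cover a closed set, modelled on Keel's exceptional locus \cite{Kee}, which contains all curves with small Seshadri ratio. We then show that these sets are eventually isomorphic to one another. One step bounds the degree of a cover by counting sections on a formal neighborhood. This idea is familiar from weak Lefschetz theorems; see Napier and Ramachandran \cite{NR}. The K\"ahler argument rests on Demailly's mass concentration \cite{Dem93}, with an exponential factor in the Monge--Amp\`ere equation as in Berman's work on envelopes \cite{Ber}.

Section \ref{proofs} proves the stabilization statement and deduces Theorem \ref{main}. Section \ref{diagonal} applies it to the diagonal. Section \ref{analytic}, which is independent of both, proves Theorem \ref{kahler}.

\section{Proof of the main result}\label{proofs}

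We work with arbitrary subschemes over an affine base. This will give the uniformity in $x$, as well as the case of the diagonal.

Let $R$ be a finitely generated $k$-algebra, $P$ a projective $R$-scheme, $M$ an ample line bundle on $P$, and $Z\subseteq P$ a closed subscheme. All pull-backs of $M$ are again denoted by $M$. Let $(P_i)$ be a directed inverse system of finite $P$-schemes, with closed subschemes $Z_i\subseteq P_i$ preserved by the transition maps. We assume that
\begin{equation}\label{hyp}
P_i\to P\text{ is \'etale along }Z_i\text{ and maps }Z_i\text{ isomorphically onto }Z.
\end{equation}
Write $I$ and $I_i$ for the ideals of $Z$ and $Z_i$, and $Z[m]$ and $Z_i[m]$ for the subschemes defined by their $m$-th powers. A section of an \'etale morphism is an open immersion, so $I\OO_{P_i}=I_i$ near $Z_i$. Thus $Z_i[m]\to Z[m]$ is \'etale and is an isomorphism over $Z$. It is therefore an isomorphism.

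Fix an integer $t\geq1$. Call a closed subvariety $V\subseteq P_i$ \emph{exceptional} if
\[
H^0(V,M^m\otimes I_i^{tm}\OO_V)=0\qquad\text{for all }m\geq1.
\]
Let $W_i$ be the union of the exceptional subvarieties of $P_i$.

\begin{lem}\label{closed}
The set $W_i$ is closed and contains $Z_i$. Its irreducible components are exceptional and meet $Z_i$. The transition maps send $W_i$ into $W_j$.
\end{lem}

\begin{proof}
Let $V$ be a component of the closure of $W_i$. The exceptional subvarieties contained in $V$ are dense in $V$. A section of $M^m\otimes I_i^{tm}\OO_V$, viewed as a section of $M^m$, vanishes on each of them and hence is zero. So $V$ is exceptional, and $W_i$ is closed. Subvarieties of $Z_i$ are exceptional. Subvarieties disjoint from $Z_i$ are not, because $M$ is ample. Finally, let $V'\subseteq P_j$ be the image of an exceptional $V\subseteq P_i$. A nonzero section of $M^m\otimes I_j^{tm}\OO_{V'}$ would pull back to a nonzero section of $M^m\otimes I_i^{tm}\OO_V$. So $V'$ is exceptional.
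\end{proof}

We give $W_i$ the reduced structure. All intersections below are scheme-theoretic.

\begin{lem}\label{birational}
In a directed inverse system $(T_i)$ of reduced $k$-schemes of finite type with finite birational transition maps, all transition maps beyond some index are isomorphisms.
\end{lem}

\begin{proof}
Fix $j$. For $i\geq j$, the direct images of the $\OO_{T_i}$ form an increasing family of submodules of the normalization of $\OO_{T_j}$. The normalization is coherent, so the family is eventually constant.
\end{proof}

\begin{thm}\label{stable}
There is an index $j$ such that, for all $i\geq j$, the morphisms $W_i\to W_j$ and $W_i\cap Z_i\to W_j\cap Z_j$ are isomorphisms.
\end{thm}

\begin{proof}
\emph{Step 1: the formal neighborhoods stabilize.} For each $m$, the schemes $W_i\cap Z_i[m]$ form a decreasing family of closed subschemes of $Z[m]$. Accordingly, the normal cones
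\[
\Spec\bigoplus_{m\geq0}I_i^m\OO_{W_i}/I_i^{m+1}\OO_{W_i}
\]
form a decreasing family of closed subschemes of the normal cone of $Z$ in $P$. That cone is noetherian, so the family is constant beyond some index $j_0$. By induction on $m$, for $i\geq j\geq j_0$ we get isomorphisms
\begin{equation}\label{formal}
W_i\cap Z_i[m]\ \xrightarrow{\ \sim\ }\ W_j\cap Z_j[m]\qquad\text{for all }m\geq1.
\end{equation}
In particular $W_i\to W_j$ induces isomorphisms of completed local rings at the points of $Z_i$. It is thus \'etale on an open set $O\subseteq W_i$ containing $Z_i$.

\emph{Step 2: the degrees are bounded.} Let $i\geq j\geq j_0$. Every component of $W_i$ meets $O$ by Lemma \ref{closed}, so it maps onto a component of $W_j$. Fix a component $V$ of $W_j$, and let $V_i$ be the reduced union of the components of $W_i$ which map onto $V$. The preimage of $V$ in $O$ is \'etale over $V$. Hence it is reduced and all its components dominate $V$, so it equals $O\cap V_i$. Restricting \eqref{formal} over $V$ gives
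\[
V_i\cap Z_i[m]\cong V\cap Z_j[m].
\]
In particular $V_i$ is not empty, and $W_i\to W_j$ is surjective. Since $V_i$ is reduced and its components are exceptional, restriction to $V_i\cap Z_i[tm]$ gives an $R$-linear injection
\begin{equation}\label{inject}
H^0(V_i,M^m)\hookrightarrow H^0(V\cap Z_j[tm],M^m).
\end{equation}
The right hand side does not depend on $i$.

Let $K$ be the function field of the image of $V$ in $\Spec R$, let $V_K$ be the generic fiber, and put $d=\dim V_K$ and $J=I_j\OO_{V_K}$. Let $\delta_i$ be the degree of $V_i\to V$. We localize \eqref{inject} and compare dimensions over $K$. On the left we find
\[
\delta_i\,(M^d\cdot V_K)\,\frac{m^d}{d!}+o(m^d),
\]
where $M^d\cdot V_K>0$. On the right we find at most
\[
h^0(V_K,M^m)+h^1(V_K,M^m\otimes J^{tm})=O(m^d).
\]
To see the last estimate we may assume $J\neq0$. For $m\gg0$, the second term is then $h^1(m(M-tF))$ on the blow-up of $J$, where $F$ is the exceptional divisor. The cohomology of the powers of a line bundle on a $d$-dimensional projective scheme grows at most like $m^d$; compare \cite[Lemma 5.4.24 and Example 1.2.33]{Laz}. Letting $m\to\infty$, we see that $\delta_i$ is bounded independently of $i$.

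\emph{Step 3: conclusion.} Take $j=j_0$. Since the maps between the $W_i$ are surjective and send components onto components, $\delta_i$ is nondecreasing in $i$. So it is eventually constant, for each of the finitely many components of $W_{j_0}$. Beyond some index the transition maps of $(W_i)$ are therefore finite and birational. Lemma \ref{birational} and \eqref{formal} finish the proof.
\end{proof}

By a \emph{test curve} in $P_i$ we mean a morphism $h:C\to P_i$ from a smooth projective curve over $k$ such that $h^{-1}(Z_i)$ is finite and not empty. Its \emph{ratio} is
\[
\frac{\deg h^*M}{\len h^{-1}(Z_i)} .
\]

\begin{cor}\label{lift}
There is an index $j$ such that every test curve $h:C\to P_j$ of ratio less than $t$ has compatible lifts $h_i:C\to P_i$, for $i\geq j$, with $h_i^{-1}(Z_i)=h^{-1}(Z_j)$ and with $h_i(C)\to h(C)$ an isomorphism.
\end{cor}

\begin{proof}
A section of $M^m\otimes I_j^{tm}\OO_{h(C)}$ pulls back to a section of a line bundle of negative degree on $C$. So $h(C)$ is exceptional, and $h$ factors through $W_j$. Now apply Theorem \ref{stable}.
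\end{proof}

To use this for a Galois tower, we gather all the pointed covers $(X_i,x_i)$ into one family. Let $S\subseteq U$ be open, put $S_i=p_i^{-1}(S)$, and define
\begin{equation}\label{family}
P=S\times X,\qquad P_i=(S_i\times X_i)/G_i,
\end{equation}
where $G_i$ acts diagonally, and hence freely. Let $Z\subseteq P$ be the graph of the inclusion $S\to X$. Let $Z_i\subseteq P_i$ be the quotient by $G_i$ of the graph of $S_i\to X_i$. The morphism $P_i\to P$ is finite, it is \'etale over $S\times U$, and $Z_i\cong S_i/G_i=S$. Thus \eqref{hyp} holds. If $\hat x=(x_i)$ lies over $x\in S$, the maps $y\mapsto[x_i,y]$ identify $X_i$ with the fiber of $P_i\to S$ over $x$, compatibly in $i$. Under this identification $Z_i$ cuts out the reduced point $x_i$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $i\geq j$, let $C\subseteq X_i$ be a curve through $x_i$, and let $C'\subseteq X_j$ be its image. Then $p_i^*L\cdot C\geq p_j^*L\cdot C'$. Moreover $\mult_{x_i}C\leq\mult_{x_j}C'$, because $C\to C'$ is unramified at $x_i$. Since each complete curve appears at all high levels, it follows that
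\begin{equation}\label{monotone}
\epsilon(p_j^*L;x_j)\leq\epsilon(p_i^*L;x_i)\leq\hat\epsilon(L;x).
\end{equation}
As $U$ is covered by finitely many affine open sets, it suffices to treat the points of one of them, say $S=\Spec R$.

Choose an ample line bundle $H$ and an integer $a>0$ such that $\B_+(L)$ is the stable base locus of $aL-H$. Apply Corollary \ref{lift} to the family \eqref{family}, with $M$ the pull-back of $H$ from $X$ and with $t\geq aN$. This gives an index $j$.

Let $x\in S\setminus\B_+(L)$, let $x_j$ lie over $x$, and extend $x_j$ to a compatible system $\hat x$. Suppose that a curve $C\subseteq X_j$ through $x_j$ satisfies $p_j^*L\cdot C<N\mult_{x_j}C$. Its image is not contained in the stable base locus of $aL-H$, so
\[
p_j^*H\cdot C\leq a\,p_j^*L\cdot C<t\mult_{x_j}C .
\]
The multiplicity is the length of the preimage of $x_j$ in the normalization $\bar C$. Hence $\bar C\to X_j\subseteq P_j$ is a test curve of ratio less than $t$. Its lifts lie in the fibers $X_i$ over $x$ and meet $Z_i$. Their images therefore form a complete curve through $\hat x$, and so
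\[
\hat\epsilon(L;x)\leq\frac{p_j^*L\cdot C}{\mult_{x_j}C}.
\]
This proves $\epsilon(p_j^*L;x_j)\geq\min\{\hat\epsilon(L;x),N\}$, and \eqref{monotone} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Each pointed cover in the statement is dominated by a member of the universal tower. By the argument for \eqref{monotone}, we may restrict to that tower. By Theorem \ref{main}, it remains to show that $\hat\epsilon(L;x)<\infty$ exactly when $x\in\Sigma$.

Let $C\subseteq U$ be a curve through $x$. The degree over $C$ of any irreducible component of $p_i^{-1}(C)$ is the order of the image of $\pia(\bar C)$ in $G_i$. If a complete curve lies over the closure of $C$, these degrees are bounded, so $x\in\Sigma$. Conversely, suppose that they are bounded. The curves in $X_i$ through $x_i$ which lie over the closure of $C$ form an inverse system of nonempty finite sets. So we can choose such curves $C_i$ compatibly. Their transition maps are eventually birational, and by Lemma \ref{birational} they form a complete curve through $\hat x$.
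\end{proof}

\begin{rem}\label{albanese}
Let $\alpha:X\to A$ be a morphism to an abelian variety and $\ell$ a prime invertible in $k$. Pulling back the isogenies $[\ell^i]$ gives a Galois tower over $X$. A nonconstant map from a projective curve to $A$ cannot lift through all of them, since its degree with respect to a polarization would be divisible by every $\ell^{2i}$. So every complete curve lies over a curve contracted by $\alpha$. For $H$ ample, Theorem \ref{main} shows that $\epsilon(p_i^*H;x_i)\to\infty$, uniformly away from the contracted curves. Now let $X$ be smooth and $L$ big, and choose $a$ such that $\B_+(L)$ is the stable base locus of $aL-H$. Away from $p_i^{-1}\B_+(L)$, the moving Seshadri constant of $p_i^*L$ at $x_i$ is at least $\epsilon(p_i^*H;x_i)/a$. Thus \cite[Theorem 1.1]{DL} holds in every characteristic.
\end{rem}

\section{The case of the diagonal}\label{diagonal}

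In this section $X$ is smooth and $L$ is ample. The exceptional divisor over the diagonal is $E=\PP(\Omega_X)$. On it the class $\mu^*(L\boxtimes L)-sE$ restricts to $2L+s\xi$, where $\xi$ is the tautological quotient bundle. Let $\tau$ be the supremum of the $s\geq0$ for which $2L+s\xi$ is nef. This number is unchanged by finite \'etale covers, and $\tau=\infty$ if and only if $\Omega_X$ is nef. Testing nefness separately on curves inside and outside the exceptional divisor gives, for each cover $p:X'\to X$,
\begin{equation}\label{pairs}
\epsilon_\Delta(p^*L)=\min\left\{\tau,\ \inf_{f,g}\frac{\deg f^*p^*L+\deg g^*p^*L}{\len\,(f,g)^{-1}(\Delta_{X'})}\right\}.
\end{equation}
Here $f,g:C\to X'$ run over the pairs of distinct morphisms from a smooth projective curve which agree at some point.

\begin{proof}[Proof of Theorem \ref{diag}]
Such a pair remains distinct after composition with an \'etale map, and the length in \eqref{pairs} does not drop. Hence $\epsilon_\Delta$ does not decrease on passing to a cover. It suffices to study the numbers $e_i=\epsilon_\Delta(p_i^*L)$ along the universal tower.

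Form the family \eqref{family} with $S=X$. We regard $P=X\times X$ as projective over $R=k$, and take $M=L\boxtimes L$. The quotient map $X_i\times X_i\to P_i$ is finite \'etale, and the preimage of $Z_i$ is the diagonal. Every test curve in $P_i$ lifts to $X_i\times X_i$ after an \'etale cover of its source, which does not change the ratio. So \eqref{pairs} becomes
\begin{equation}\label{ei}
e_i=\min\{\tau,\ \text{infimum of the ratios of the test curves in }P_i\}.
\end{equation}

The finite \'etale cover $P_i\to X\times X$ is the scheme of isomorphisms between the two pull-backs of the $G_i$-torsor $X_i$, and $Z_i$ is the identity section over the diagonal. Let $f,g:(C,c)\to(X,x)$ be given. Then $(f,g)$ has a lift $h_i:C\to P_i$ with $h_i(c)\in Z_i$ exactly when the pointed torsors $f^*X_i$ and $g^*X_i$ are isomorphic. This means that $f_*$ and $g_*$ agree after composition with $\pia(X,x)\to G_i$. Furthermore, $Z_i$ is open and closed in the preimage of the diagonal. So such a lift is a test curve if and only if $f\neq g$.

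If (a) fails, then $e_i\leq\tau<\infty$ for all $i$. If (b) fails for the pair $f,g$, we get a test curve in every $P_i$, and $e_i\leq\deg f^*L+\deg g^*L$.

Conversely, suppose that $\sup_ie_i<t$ for an integer $t$, and take $j$ as in Corollary \ref{lift}. Every test curve in $P_j$ of ratio less than $t$ lifts with the same ratio to all $P_i$ with $i\geq j$. By \eqref{ei} we get $e_i\leq e_j$, so the supremum is attained. If (a) holds, then $\tau=\infty$, so there is a test curve $h:C\to P_j$ of ratio less than $t$. Let $(f,g)$ be its projection to $X\times X$, and pick $c\in h^{-1}(Z_j)$. Then $f\neq g$ and $f(c)=g(c)$. The lifts of $h$ send $c$ into $Z_i$ for all $i\geq j$, so $f_*=g_*$. Thus (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diagcor}]
(i) Let $Y\to X$ be a double cover branched along a smooth ample divisor, and let $D\subseteq Y$ be the ramification divisor, which is ample. Then $\Omega_Y|_D$ has the quotient $\Omega_{Y/X}\cong\OO_D(-D)$. As $\dim D\geq1$, condition (a) fails for $Y$. The group $\pia(Y)$ is large because $Y$ is finite over $X$.

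The isomorphism of fundamental groups is classical, and we recall the reason. By the Lefschetz theorem, $\pi_1(D)$ surjects onto both $\pi_1(Y)$ and $\pi_1(X)$. So $\pi_1(Y)\to\pi_1(X)$ is onto, and the preimage of $D$ in the universal cover $\tilde Y$ is connected. The involution of $Y$ lifts to an involution $\sigma$ which fixes this preimage pointwise, and which therefore commutes with the deck group. Then $\tilde Y/\sigma\to X$ is an unramified covering with group $\pi_1(Y)$, and it pulls back to $\tilde Y\to Y$. Hence $\pi_1(Y)\to\pi_1(X)$ is injective.

(ii) Conditions (a) and (b) pass to smooth subvarieties, so we check them for $X$. The holomorphic bisectional curvature is non-positive, so $\Omega_X$ is nef. For (b) we use the standard uniqueness argument for harmonic maps; compare \cite{Har}. By residual finiteness, $f$ and $g$ induce the same map of topological fundamental groups. Choose lifts $\tilde f,\tilde g:\tilde C\to\tilde X$ which agree at a point over $c$. The function $d(\tilde f,\tilde g)^2$ descends to $C$. It is subharmonic, since holomorphic maps of K\"ahler manifolds are harmonic and $d^2$ is convex on $\tilde X\times\tilde X$. So it is constant, and it vanishes at $c$.
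\end{proof}

We close this section with two complex examples showing that (a) and (b) are independent. Both are finite over an abelian variety, so both have large algebraic fundamental group. Abelian varieties themselves satisfy (b): if $f_*=g_*$, then $f-g$ lifts through all the $[\ell^i]$, and it is constant by Remark \ref{albanese}.

\begin{exa}[(a) without (b)]\label{exA}
Let $A$ be an abelian surface, and let $T$ be a simply connected surface with ample cotangent bundle. Such surfaces exist by a construction of Bogomolov; see \cite{Deb}. Let $X\subseteq A\times T$ be the intersection of two general hypersurfaces of large degree. Then $\Omega_X$ is nef, being a quotient of a nef bundle. The projection $X\to A$ is finite, and by the Lefschetz theorem it induces an isomorphism of fundamental groups. Since $K_X$ is ample, it ramifies at some point $x$.

The scheme $X\times_AX$ is flat and generically \'etale over $X$, hence reduced. It does not coincide with the diagonal near $(x,x)$, so it has another component through this point. Normalizing a curve in this component which passes through $(x,x)$ and is not contained in the diagonal, we obtain distinct pointed maps $f,g$ with the same composition to $A$. They violate (b).
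\end{exa}

\begin{exa}[(b) without (a)]\label{exB}
Let $A$ be an abelian variety of dimension $7$ and $D\subseteq A$ a smooth curve. Put $T=D\times\PP^1$, and let $\Gamma\subseteq T$ be the graph of a nonconstant map $D\to\PP^1$. Let $X\subseteq A\times\PP^1$ be cut out by five general hypersurfaces of large degree containing the divisor $2\Gamma$ of $T$. Along $\Gamma$, the differentials of the five equations are general sections of a globally generated twist of the rank six bundle $N_T^*|_\Gamma$. They are independent at every point, since dependence occurs in codimension two. Together with Bertini's theorem, this shows that $X$ is a smooth connected threefold. Its tangent bundle along $\Gamma$ contains the pull-back of the tangent bundle of $\PP^1$, which has positive degree. So (a) fails.

On the other hand, $X\to A$ is injective. Indeed, consider pairs of distinct points in a fiber of $A\times\PP^1\to A$. Those with no point on $\Gamma$ form a family of dimension $9$, and each imposes $10$ conditions on the equations. Those with one point on $\Gamma$ form a family of dimension $2$, and each imposes $5$ conditions. Therefore $X$ inherits (b) from $A$.
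\end{exa}

\section{The case of K\"ahler classes}\label{analytic}

We write $dd^c=\frac i\pi\partial\bar\partial$, and $\nu(u,x)$ for the Lelong number, normalized by $\nu(\log|z|,0)=1$. Let $X'\to X$ be a connected finite unramified covering and let $x\in X'$. A constant is called \emph{uniform} if it depends only on $(X,\omega)$. By compactness of $X$, each $y\in X'$ is the center of a coordinate unit ball $B_y$ on which $\omega$ is uniformly equivalent to the Euclidean metric and has a uniformly bounded potential.

We use two known results. First, let $\epsilon=\epsilon(\omega;x)$ be the largest number for which $[\omega]-\epsilon E$ is nef on the blow-up of $X'$ at $x$. This class is not K\"ahler, and the Demailly--P\u aun criterion \cite{DP} gives
\begin{equation}\label{DPformula}
\epsilon=\min_{V\ni x}\left(\frac{\int_V\omega^{\dim V}}{\mult_xV}\right)^{1/\dim V},
\end{equation}
where $V$ runs over the irreducible analytic subsets of positive dimension; see also \cite{Tos}. By Lelong's inequality in $B_x$, it follows that $\epsilon\geq\epsilon_0$ for a uniform $\epsilon_0>0$.

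Second, we need the following case of Demailly's regularization theorem.

\begin{thm}[Demailly, Main Theorem 1.1 in \cite{Dem92}]\label{reg}
Let $a\geq0$ be such that $\OO_{TX'}(1)$ has a smooth metric with curvature at least $-a\omega$. Let $u$ be an $\omega$-plurisubharmonic function on $X'$. Then there is an $(a+2)\omega$-plurisubharmonic function $v$ which is smooth outside $\{y\mid\nu(u,y)\geq1\}$ and satisfies $\nu(v,y)=\max\{\nu(u,y)-1,0\}$ for all $y$.
\end{thm}

Pulling back a metric from $X$, we may take $a$ uniform. The next lemma produces a pole of order $s$ whose effect is confined to a region of volume $O(s^n)$, however large $X'$ is. In it we allow $u\equiv-\infty$, with infinite Lelong numbers.

\begin{lem}\label{mass}
There is a uniform constant $b_0$ such that, for every $s\geq1$, some $\omega$-plurisubharmonic function $u\leq0$ on $X'$ satisfies
\[
\nu(u,x)\geq s,\qquad\int_{X'}(1-e^u)\,\omega^n\leq b_0s^n .
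\]
\end{lem}

\begin{proof}
Let $z$ be the coordinate on $B=B_x$. Fix cut-off functions $\chi,\eta$ on the unit ball, with values in $[0,1]$ and compact support. We take $\chi=1$ near $0$, with support in $\{|z|<1/2\}$, and $\eta=1$ on $\{|z|\leq1/2\}$. For $0<\delta<1/2$ put
\[
\varphi_\delta=\frac s2\,\chi\log(|z|^2+\delta)\leq0,
\]
extended by zero to $X'$. Then $dd^c\varphi_\delta\geq-bs\eta\,\omega$ for a uniform $b>0$. The form
\[
\beta_\delta=(1+bs\eta)\,\omega+dd^c\varphi_\delta
\]
is therefore positive, and it equals $\omega$ outside $B$. By Stokes' theorem,
\[
\int_B\beta_\delta^n\leq\int_B\big((1+bs)\omega+dd^c\varphi_\delta\big)^n=(1+bs)^n\int_B\omega^n\leq b_0s^n
\]
with $b_0$ uniform. By the Aubin--Yau theorem \cite{Yau}, there is a smooth $u_\delta$ with $\omega+dd^cu_\delta>0$ and
\[
(\omega+dd^cu_\delta)^n=e^{u_\delta-\varphi_\delta}\beta_\delta^n .
\]
At a maximum point of $u_\delta-\varphi_\delta$ we have $0<\omega+dd^cu_\delta\leq\beta_\delta$. Hence $u_\delta\leq\varphi_\delta\leq0$ everywhere. Integrating the equation gives
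\[
\int_{X'}\omega^n\leq\int_B\beta_\delta^n+\int_{X'\setminus B}e^{u_\delta}\omega^n\leq b_0s^n+\int_{X'}e^{u_\delta}\omega^n .
\]
Along some sequence $\delta\to0$, the functions $u_\delta$ either tend uniformly to $-\infty$, or converge in $L^1$ and almost everywhere to an $\omega$-plurisubharmonic function. In both cases the limit $u$ satisfies $u\leq s\log|z|$ near $x$, and the integral bound follows by dominated convergence.
\end{proof}

\begin{prop}\label{diameter}
There is a uniform constant $b_1$ such that every $V$ attaining the minimum in \eqref{DPformula} lies within distance $b_1\epsilon^n$ of $x$.
\end{prop}

\begin{proof}
Take $u$ from Lemma \ref{mass} with $s=(a+2)\epsilon+2$. We claim that $\nu(u,y)\geq1$ for all $y\in V$.

Suppose not. Then $u\not\equiv-\infty$, and the function $v$ of Theorem \ref{reg} is not identically $-\infty$ on $V$. Moreover $v\leq(s-1)\log|z|+O(1)$ near $x$. Let $\pi:\tilde V\to V$ be a K\"ahler resolution which factors through the blow-up at $x$, and let $F$ be the pull-back of $E$. The current
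\[
(a+2)\pi^*\omega+dd^c(v\circ\pi)-(s-1)[F]
\]
is positive. Put $d=\dim V$, and intersect its class with the $(d-1)$-st power of the nef class $\pi^*[\omega]-\epsilon F$. Since $\pi^*[\omega]\cdot F=0$ and $(-F)^d=-\mult_xV$, we obtain
\[
0\leq(a+2)\int_V\omega^d-(s-1)\epsilon^{d-1}\mult_xV .
\]
As $\int_V\omega^d=\epsilon^d\mult_xV$, the right hand side equals $-\epsilon^{d-1}\mult_xV<0$. This contradiction proves the claim.

Let $y\in V$, and let $w$ be the coordinate on $B_y$. The sum of $u$ and the local potential of $\omega$ is plurisubharmonic, is uniformly bounded above, and has Lelong number at least $1$ at $y$. Its maximum over $\{|w|\leq\lambda\}$ is convex in $\log\lambda$. Hence $u\leq\log|w|+b_2$ on $B_y$, with $b_2$ uniform. It follows that there are uniform $\rho,\kappa>0$ such that the integral of $(1-e^u)\omega^n$ over the metric ball $B(y,\rho)$ is at least $\kappa$.

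Suppose that $V$ contains a point at distance $D$ from $x$. Being connected, it contains points at distances $0,2\rho,4\rho,\dots$ from $x$, at least $D/(2\rho)$ in number. The balls of radius $\rho$ about them are disjoint. Thus $\kappa D/(2\rho)\leq b_0s^n$. Since $s\leq(a+2+2/\epsilon_0)\epsilon$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Put $x=q(y)$ and $\epsilon=\epsilon(p^*\omega;x)$. If $V\subseteq Y$ is a compact irreducible analytic subset through $y$, then $q(V)$ has the same dimension, no larger volume, and no smaller multiplicity at $x$. So \eqref{DPformula} gives the upper bound.

For the lower bound take $c=b_1^{-1/n}$, and suppose that $\epsilon<cr^{1/n}$. By Proposition \ref{diameter}, a subvariety $V$ computing $\epsilon$ lies in $B(x,r)$. The map $q:B(y,r)\to B(x,r)$ is injective by hypothesis and surjective by path lifting, so it is biholomorphic. Hence $V$ has an isomorphic copy in $Y$ through $y$, and $\hat\epsilon(\omega;y)\leq\epsilon$.

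For the last assertion, let $X=\C^n/\Lambda$ be a simple abelian variety with a flat metric, and let $\phi:\Lambda\to\Z$ be surjective. Put
\[
Y=\C^n/\ker\phi,\qquad X'=\C^n/\phi^{-1}(m\Z).
\]
A compact subvariety of $Y$ of positive dimension would be finite over $X$, so it would contain a curve. The Jacobian of the normalized curve would surject onto $X$. Its first homology would then have image of finite index in $\Lambda$, although this image lies in $\ker\phi$. So there is no such subvariety, and $\hat\epsilon=\infty$ on $Y$. The map $Y\to X'$ is injective on balls of radius $r=m/(2\|\phi\|)$, where $\|\phi\|$ is the norm of the real linear extension of $\phi$. On the other hand, taking $V=X'$ in \eqref{DPformula} gives
\[
\epsilon\leq\Big(m\int_X\omega^n\Big)^{1/n}=O(r^{1/n}).
\]
Letting $m\to\infty$ rules out every larger exponent.
\end{proof}

\begin{rem}
The covering $Y$ in this example is not simply connected. We do not determine the best exponent when $Y$ is required to be the universal cover.
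\end{rem}

\end{document}
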